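# Cohen–Lenstra Moments Twisted by Dirichlet Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an odd prime $\ell$, Hough conjectured that the count of $\ell$-torsion ideal classes in imaginary quadratic fields of discriminant up to $X$ has a secondary term of size $X^{1/2+1/\ell}$. We study the twists of this count by Dirichlet characters over $\mathbb F_q(x)$, with $q$ fixed and large. If the order of the character is divisible by $4$, or is even at a ramified prime, we show that the twisted count is $O(X^{1/2+1/(2\ell)}(\log X)^{O(1)})$. The same bound holds for the Cohen–Lenstra moment of every finite $\ell$-group, abelian or not. The proof reduces the relevant Hurwitz local system modulo $\ell$ and estimates its homology on a cylinder by means of Lyndon words. The untwisted conjecture is not settled here.

## 1. Introduction

Let $\mathbb F_q$ be a finite field of odd characteristic, and let $\ell\nmid q$ be an odd prime. To a monic square-free $F\in\mathbb F_q[x]$ of odd degree one attaches the imaginary quadratic field $\mathbb F_q(x,\sqrt F)$ and the class group $\mathrm{Cl}_F$ of $\mathbb F_q[x,\sqrt F]$. The distribution of the $\ell$-parts of these groups is governed by the moments

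$$\sum_{\deg F=n}\#\mathrm{Hom}(\mathrm{Cl}_F,H), \tag{1}$$

where $H$ is a finite abelian $\ell$-group. We write $X=q^n$. The Cohen–Lenstra heuristics predict a main term of size $X$ in (1). Ellenberg, Venkatesh and Westerland [EVW] confirmed it in the limit $q\to\infty$, and Landesman and Levy [LL] did so for each sufficiently large $q$. For the next term there is a prediction of Hough [Hou], made over $\mathbb Q$, which reads as follows in our setting.

**Hough's Conjecture.** — *For $H=\mathbb Z/\ell$, the sum (1) has a secondary term of order $X^{1/2+1/\ell}$.*

When $\ell=3$ this is the term $X^{5/6}$, established over $\mathbb Q$ in [BST] and [TT]. Taniguchi and Thorne also treat twists by Dirichlet characters. They find that the secondary term survives only for characters of order dividing $6$, and this explains the biases of $3$-torsion in arithmetic progressions. Their arguments rest on binary cubic forms.

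For general $H$, the best error term known to us is due to Ma [Ma2]. It is $O(X^{1-1/(4r+6)+\varepsilon})$ for $H$ of rank $r$ and $q$ large, hence $O(X^{9/10+\varepsilon})$ for cyclic groups, with improvements by computer for some small groups. Character sums over Galois extensions of $\mathbb F_q(x)$ have been studied by Ellenberg and Shusterman [ES], and by Ma [Ma1]. Ma obtains near square-root cancellation for almost all characters, the saving coming from the large order of the character.

In this paper we go below Hough's exponent, for every $\ell$, with characters of order as small as $2$ or $4$. We allow $H$ to be any finite $\ell$-group with an automorphism $\sigma$ satisfying $\sigma^2=1$, and we put

$$d=[H:H^\sigma].$$

The summand in (1) is then replaced by its non-abelian version $N_H(F)$, recalled in Section 2. If $H$ is abelian and $\sigma$ is inversion, then $N_H(F)=\#\mathrm{Hom}(\mathrm{Cl}_F,H)$ and $d=|H|$.

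More concretely, let $M$ be a monic square-free polynomial, $D$ a monic divisor of $M$, and $\psi=\prod_{P\mid M}\psi_P$ a Dirichlet character modulo $M$. For $n\ge1$ with $n+\deg D$ odd, set

$$S_n=\sum_{\substack{\deg f=n,\ (f,M)=1\\ f\text{ monic and square-free}}}\psi(f)\,N_H(Df).$$

The primes dividing $D$ are thus ramified in every field of the family. We call $\psi$ *admissible at $P$* if either

- (a) the order of $\psi_P$ is divisible by $4$, or
- (b) $P\mid D$ and the order of $\psi_P$ is even.

**Theorem.** — *Suppose that $q>d^{2\ell}$ and that $\psi$ is admissible at some prime. Then*

$$|S_n|\le C^{\deg M}\,n^{d^2}\,X^{\frac12+\frac1{2\ell}},$$

*where $C$ depends only on $q$ and $H$.*

For example, let $\eta$ be the quadratic character of $\mathbb F_q$. If $q>\ell^{2\ell}$ and $n$ is even, then

$$\sum_{\substack{\deg f=n\\ f\text{ monic and square-free}}}\eta(f(0))\;\#\mathrm{Cl}_{xf}[\ell]\ \ll\ n^{\ell^2}X^{\frac12+\frac1{2\ell}},$$

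the terms with $f(0)=0$ being omitted. So the $\ell$-torsion is shared between the two types of ramification at $x=0$ with a discrepancy smaller than the conjectured secondary term.

Theorem 5.2 gives a bound for every $q$ and every $\psi$. It confines the characters that can carry a term of Hough's size to an explicit set (Corollary 6.1). That set contains the trivial character, so we do not prove Hough's conjecture itself. Nor do we claim that our exponent is optimal.

Let us indicate the method. The sum $S_n$ is a trace of Frobenius on groups $H_c^{n+j}$, and a secondary term should come from classes with $j$ proportional to $n$. We cut the plane down to a cylinder around a root of $P$. There the cohomology is a twisted Hochschild homology of a quantum shuffle algebra; this is a variant of results of Ellenberg, Tran and Westerland [ETW] and of Hoang [Hoa].

We then reduce modulo $\ell$ and filter by the augmentation ideal of $H$, a device used for Nichols algebras by Heckenberger, Meir and Vendramin [HMV]. After this, Lyndon words degenerate the algebra to a skew tensor product of divided power algebras, as in [Ra], [Ro] and [Kh]. Filtrations of this kind were applied to Hochschild homology by Fang [Fa].

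Many of the resulting factors have homology in degrees proportional to $n$. On a cylinder, however, each factor has to satisfy a resonance condition involving all the others; compare [Wa] for quantum affine spaces. The main point is that these conditions telescope. For an admissible character they exclude all the large classes except those produced by $\ell$-th powers.

The paper is arranged as follows. Section 2 fixes notation. Section 3 bounds $S_n$ by Hochschild homology, and Section 4 carries out the two degenerations. The main theorem is proved in Section 5 and applied to arithmetic progressions in Section 6. Appendix A contains the computation for a single divided power algebra.

## 2. Preliminaries

*The moments.* Let $C_F$ be the smooth projective curve $y^2=F(x)$. Its point $\infty$ is rational and is fixed by the hyperelliptic involution $\iota$. We let $N_H(F)$ be the number of Frobenius-invariant continuous homomorphisms

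$$\pi_1(C_{F,\overline{\mathbb F}_q},\infty)\longrightarrow H$$

that intertwine $\iota$ and $\sigma$. These are the equivariant homomorphisms to $H$ from the Galois group of the maximal unramified pro-$\ell$ extension of $\mathbb F_q(x,\sqrt F)$ split completely at $\infty$; see [BW]. In the abelian case class field theory gives the description in the introduction.

Put $G=H\rtimes\mathbb Z/2$, and write $\sigma$ also for the generator of $\mathbb Z/2$. Let $\mathfrak c$ be the set of involutions of $G$. By Sylow's theorem $\mathfrak c$ is the $H$-conjugacy class of $\sigma$, so $|\mathfrak c|=d$.

*Quantum shuffle algebras.* Let $V$ be a free module of finite rank over a commutative ring, and let $R\in\mathrm{Aut}(V\otimes V)$ satisfy the braid relation. The algebra $A=\mathrm{Sh}(V,R)$ is $\bigoplus_m V^{\otimes m}$ with the product

$$u*v=\sum_\pi R_\pi(u\otimes v).$$

Here $\pi$ runs over the shuffles, and $R_\pi$ is the action of the positive braid lifting $\pi$.

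Let $\phi$ be a graded automorphism of a connected graded algebra $A$. We write $HH_j(A,\phi)$ for the homology of the complex $A^{\otimes(j+1)}$ with boundary $\sum(-1)^i\partial_i$. For $i<j$ the face $\partial_i$ multiplies $a_i$ and $a_{i+1}$, and

$$\partial_j(a_0\otimes\cdots\otimes a_j)=\phi(a_j)a_0\otimes a_1\otimes\cdots\otimes a_{j-1}.$$

The normalized complex $A\otimes A_+^{\otimes j}$ has the same homology.

Any $\phi\in\mathrm{Aut}(V)$ for which $\phi\otimes\phi$ commutes with $R$ acts on $\mathrm{Sh}(V,R)$. We denote the part of total degree $m$ of the resulting homology by $HH_j(V,R,\phi)_m$.

*Lyndon words.* Order the words in a finite ordered alphabet lexicographically. A non-empty word is *Lyndon* if it is smaller than all its proper rotations. Every word $u$ is uniquely a non-increasing product of Lyndon words, and we write $n_w(u)$ for the multiplicity of $w$ in it.

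We shall use Radford's theorem ([Ra]; [Re, Theorem 6.1]): *the ordinary shuffle product of the Lyndon factors of $u$ equals $\prod_w n_w(u)!\cdot u$ plus a combination of smaller words.*

## 3. Cohomological interpretation of the twisted sums

Fix a prime $P\mid M$. Put $s=\deg M$, and let $\rho=1$ or $0$ according as $P$ divides $D$ or not.

Let $\Sigma=\{\alpha_1,\dots,\alpha_s\}\subset\mathbb C$, let $\Sigma_D\subset\Sigma$, and let $U_n=\mathrm{Conf}_n(\mathbb C\smallsetminus\Sigma)$ be the unordered configuration space. For $\mathbf x\in U_n$, let $Y_{\mathbf x}$ be the set of homomorphisms

$$\pi_1\big(\mathbb C\smallsetminus(\Sigma\cup\mathbf x)\big)\longrightarrow G,$$

with base point near infinity, that send

- the loops around points of $\Sigma_D\cup\mathbf x$ into $\mathfrak c$,
- the loops around the other points of $\Sigma$ to $1$, and
- the loop around infinity to $\sigma$.

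The spaces $\mathbb C[Y_{\mathbf x}]$ form a local system on $U_n$. Given roots of unity $\zeta_1,\dots,\zeta_s$, let $\mathcal F$ be its tensor product with the Kummer local systems of monodromy $\zeta_k$ pulled back along the functions $\prod_i(\alpha_k-x_i)$.

**Proposition 3.1.** — *These data can be chosen so that $\zeta_1$ has the same order as $\psi_P$, the point $\alpha_1$ lies in $\Sigma_D$ exactly when $\rho=1$, and*

$$|S_n|\le q^{n/2}\sum_j q^{j/2}\dim H_c^{n+j}(U_n,\mathcal F).$$

*Proof.* Over $\mathbb Z[1/2\ell]$, the curves $C_F$ of a given odd degree form a smooth proper family with a section. Pointed $H$-torsors on its fibres are parametrized by a finite étale scheme over the base [SGA1, XIII]. The equivariant ones form an open and closed subscheme $Y$, which has $N_H(F)$ rational points above $F$.

Over $\mathbb C$, the group $\pi_1(C_F,\infty)\rtimes\langle\iota\rangle$ is the orbifold fundamental group of $\mathbb P^1$ with points of order $2$ at $\infty$ and at the roots of $F$. Hence the complex fibres of $Y$ are the sets $Y_{\mathbf x}$.

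The function $\psi(f)$ is the trace function of a rank one Lang sheaf. Over $\overline{\mathbb F}_q$ this is a product of Kummer sheaves in the values $f(\alpha)$, where $\alpha$ runs over the roots of $M$. The factor at a root of $P$ has the order of $\psi_P$. Thus $\psi(f)N_H(Df)$ is the trace function of a lisse sheaf of finite monodromy on the variety of polynomials $f$ in the sum. The trace formula and Deligne's theorem [De, 3.3.4] give the stated inequality, with the Betti numbers taken over $\overline{\mathbb F}_q$.

To compare these with complex Betti numbers, lift the roots of $M$ to elements $\alpha_k$ of $W=W(\overline{\mathbb F}_q)$, with $\alpha_1$ lifting a root of $P$. The sheaf lifts as well. Ordering the roots of $f$ gives the complement in $\mathbb A^n_W$ of the hyperplanes $x_i=x_j$ and $x_i=\alpha_k$.

The differences $\alpha_k-\alpha_l$ are units. So all non-empty intersections of these hyperplanes and the hyperplane at infinity are smooth over $W$. Blowing them up in order of dimension gives a smooth compactification with relative normal crossings boundary. The sheaf is tame along the boundary, since $W$ has characteristic zero.

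In this situation the higher direct images with compact support are lisse on $\mathrm{Spec}\,W$ [Ka, §4.7]. We conclude by taking invariants under the symmetric group and comparing the geometric generic fibre with the complex one. $\square$

Now let $Z=(\mathbb R/\mathbb Z)\times\mathbb R$, with coordinates $\theta$ and height. Call a configuration of $m$ points *generic* if its angles are distinct and non-zero, and order its points by $\theta\in(0,1)$. A local system on $\mathrm{Conf}_m(Z)$ is *of type $(V,R,\phi)$* if it is trivialized with fibre $V^{\otimes m}$ on the generic configurations, with the following transport.

- When the $(i+1)$-st point moves to the left of the $i$-th, passing below it, $R$ acts on the factors $i$ and $i+1$.
- When the last point crosses $\theta=1$, the tensor $v_1\otimes\cdots\otimes v_m$ goes to $\phi(v_m)\otimes v_1\otimes\cdots\otimes v_{m-1}$.

**Lemma 3.2.** — *If $\mathcal L$ is of type $(V,R,\phi)$, then its Borel–Moore homology is*

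$$H^{BM}_{m+j}(\mathrm{Conf}_m(Z),\mathcal L)\cong HH_j\big(V,-R,(-1)^{m-1}\phi\big)_m.$$

*Proof.* We use Fox–Neuwirth cells, as in [ETW]. Let $m=m_0+\cdots+m_j$, with $m_0\ge0$ and all other $m_i>0$. Consider the configurations with $m_0$ points on the line $\theta=0$ and $m_i$ points on a line $\theta=\theta_i$, where $0<\theta_1<\cdots<\theta_j<1$. They form an open cell of dimension $m+j$, and these cells partition $\mathrm{Conf}_m(Z)$.

Orient a cell by $\theta_1,\dots,\theta_j$ followed by the heights, listed line by line from bottom to top. Trivialize $\mathcal L$ on it by pushing the points slightly to the right, the higher ones further. The chain group in dimension $m+j$ is then the part of degree $m$ of $A\otimes A_+^{\otimes j}$, where $A=\bigoplus_r V^{\otimes r}$.

Put $\theta_0=0$. For $i<j$, the face $\theta_i=\theta_{i+1}$ contains one cell for each shuffle $\pi$ of the two lines. The transport to this cell is $R_\pi$. Up to a sign depending only on $j$, the incidence number is $(-1)^i\,\mathrm{sgn}\,\pi$. These faces therefore contribute $(-1)^i\partial_i$ for the braiding $-R$.

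On the face $\theta_j=1$, the last line is first moved to the front and then shuffled with the line $\theta=0$. Moving it applies $\phi$ to its $m_j$ factors. It also changes the orientation of the heights by

$$(-1)^{m_j(m-m_j)}=(-1)^{(m-1)m_j}.$$

So this face contributes $(-1)^j\partial_j$ for the automorphism $(-1)^{m-1}\phi$. $\square$

From now on $R$ denotes the braiding

$$R(a\otimes b)=b\otimes bab\qquad(a,b\in\mathfrak c)$$

of the free module on $\mathfrak c$. For $g\in G$ and a root of unity $\zeta$, put

$$\phi_{m,g}(a)=(-1)^{m-1}\zeta\cdot g^{-1}ag,\qquad h_j(m,g)=\dim HH_j(\mathbb C[\mathfrak c],-R,\phi_{m,g})_m.$$

We write $\preceq$ for coefficientwise inequality of power series.

**Proposition 3.3.** — *For a root of unity $\zeta$ of the same order as $\psi_P$, the dimension of $H_c^{n+j}(U_n,\mathcal F)$ is at most the coefficient of $z^jT^n$ in*

$$\Big(\frac d{1-dT}\Big)^{s-1}\sum_{m,j\ge0}\ \sum_{g\in H\sigma^{m+\rho}}h_j(m,g)\,z^jT^m.$$

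*Proof.* Draw disjoint rays from $\alpha_2,\dots,\alpha_s$ to infinity, missing $\alpha_1$. The complement of $\alpha_1$ and of these rays is homeomorphic to $Z$, and we put $\alpha_1$ at the upper end.

Stratify $U_n$ by the number $r$ of points on the rays. A stratum is a disjoint union of copies of $\mathbb R^r\times\mathrm{Conf}_m(Z)$, with $m=n-r$. The number of copies is the coefficient of $T^r$ in $(1-T)^{-(s-1)}$. The dimension of $H_c^{n+j}$ is at most the sum of the corresponding dimensions for the strata.

Fix the points on the rays. We may compute the monodromy on configurations of positive height. These lie in a closed disc $\Delta$ around $\alpha_1$, bounded by the circle of height $0$. By van Kampen's theorem, $\pi_1(\mathbb C\smallsetminus(\Sigma\cup\mathbf x))$ is free on the following elements:

- $r+s-1$ loops around the punctures outside $\Delta$;
- the boundary $\delta$ of $\Delta$;
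- loops $\gamma_1,\dots,\gamma_m$, where $\gamma_i$ follows $\delta$ from the angle $0$ to the angle of $x_i$, rises to $x_i$, encircles it, and returns.

Motions inside $\Delta$ fix the outer loops and $\delta$. Under an element of $Y_{\mathbf x}$, the outer loops have at most $d^{r+s-1}$ possible sets of images. The image $g$ of $\delta$ lies in $H\sigma^{m+\rho}$, because $\Delta$ contains $m+\rho$ branch points.

Let $a_i\in\mathfrak c$ be the image of $\gamma_i$. When one point passes below another, its own loop is unchanged and the other loop is conjugated by it. So $(a,b)$ becomes $(b,bab)$. When a point crosses $\theta=1$, its label $a$ becomes $g^{-1}ag$. The Kummer system at $\alpha_1$ contributes $\zeta_1^{\pm1}$ at this crossing, and the other Kummer systems are trivial on $\Delta$.

Permutation representations are self-dual, and an invariant subset of a basis spans a direct summand. Hence on $\mathrm{Conf}_m(Z)$ the dual of $\mathcal F$ is a direct summand of $d^{r+s-1}$ copies of $\bigoplus_g\mathcal L_g$. Here $\mathcal L_g$ is of type

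$$(\mathbb C[\mathfrak c],\ R,\ a\mapsto\zeta\, g^{-1}ag),\qquad \zeta=\zeta_1^{\pm1}.$$

Compactly supported cohomology is dual to the Borel–Moore homology of the dual system, and the factor $\mathbb R^r$ shifts degrees by $r$. The assertion now follows from Lemma 3.2. $\square$

## 4. Two degenerations

Let $k$ be a field. A braiding $R'$ of a $k$-vector space with an ordered basis is *triangular* if, for basis elements $a$ and $b$,

$$R'(a\otimes b)\in\beta(a,b)\,b\otimes a+\mathrm{span}\{b'\otimes a':b'<b\},\qquad \beta(a,b)\in k^\times.$$

We extend $\beta$ multiplicatively in each argument to pairs of words.

### 4.1. Reduction modulo $\ell$

Let $k$ be the residue field of $\mathbb Z[\zeta]$ at a prime above $\ell$, and let $t\in k$ be the image of $\zeta$. The order $o$ of $t$ is the prime-to-$\ell$ part of the order of $\psi_P$.

**Proposition 4.1.** — *There is a $k$-vector space $V'$ with an ordered basis of $d$ letters $a$, each carrying a parity $u(a)\in\mathbb Z/2$, and a triangular braiding $R'$ with*

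$$\beta(a,b)=(-1)^{u(a)},$$

*such that $h_j(m,g)\le\dim HH_j(V',R',\phi_m)_m$ for all $g\in H\sigma^{m+\rho}$. Here*

$$\phi_m(a)=t\,(-1)^{\rho+1+(m+\rho)u(a)}\,a.$$

*Proof.* The normalized complex defining $h_j(m,g)$ comes from a finite complex of free $\mathbb Z[\zeta]$-modules of finite rank. Its Betti numbers can only increase on passing to $V=k[\mathfrak c]$.

Let $I$ be the augmentation ideal of $k[H]$. It is nilpotent, as $H$ is an $\ell$-group. The group $H$ acts on $V$ by conjugation. Put $V_i=I^iV$, with $V_i=V$ for $i\le0$. This is the image of $I^i$ under $h\mapsto h\sigma h^{-1}$, and it is stable under $G$.

Define $\lambda:V\to V\otimes k[H]$ by $\lambda(b)=b\otimes b\sigma$. For $b=h\sigma h^{-1}$ we have $b\sigma=h\,\sigma(h)^{-1}$. So $\lambda$ is induced by

$$h\longmapsto h\otimes h\,\sigma(h)^{-1}.$$

This map is composed of the coproduct, the antipode, $\sigma$ and the product of $k[H]$, all of which respect the $I$-adic filtrations. Moreover, applying the augmentation to the second factor of $\lambda(v)$ returns $v$. Therefore

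$$\lambda(v)\in v\otimes1+\sum_{r\ge1}V_{i-r}\otimes I^r\qquad(v\in V_i).$$

The element $R(v'\otimes v)$ is obtained by letting the second factor of $\lambda(v)$ act on $\sigma v'\sigma$. Thus $R$ preserves the total filtration of $V\otimes V$. On $V'=\mathrm{gr}\,V$ it sends $v'\otimes v$ to $v\otimes\sigma v'\sigma$, plus terms whose first factor has smaller degree than $v$.

Choose a homogeneous basis of $V'$ consisting of eigenvectors of $\sigma$, and order it compatibly with the degree. Define $u(a)$ by

$$\sigma a\sigma=-(-1)^{u(a)}a.$$

Then $R'=-\mathrm{gr}\,R$ is triangular with the stated $\beta$. Since $H$ acts trivially on $V'$, the map $\mathrm{gr}\,\phi_{m,g}$ multiplies $a$ by

$$(-1)^{m-1}\,t\,\big(-(-1)^{u(a)}\big)^{m+\rho},$$

so it equals $\phi_m$.

Each term of the Hochschild complex is a sum of copies of $V^{\otimes m}$, and the boundary respects their filtrations. The associated graded complex is that of $(V',R',\phi_m)$, and passing to it can only increase the Betti numbers. $\square$

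### 4.2. The Lyndon filtration

For $v,\tau\in k^\times$, let $\Gamma_v$ be the graded algebra with basis $y^{(i)}$, $i\ge0$, and product

$$y^{(i)}y^{(j)}=\binom{i+j}{i}_{\!v}\,y^{(i+j)},$$

the coefficient being a Gaussian binomial. We write $HH(\Gamma_v,\tau)$ for the Hochschild homology twisted by $y^{(i)}\mapsto\tau^iy^{(i)}$.

Let $\mathbf n=(n_w)$ be a finitely supported family of non-negative integers indexed by Lyndon words. Given a triangular braiding and an automorphism $\phi$ that is diagonal in the basis, put

$$\tau_w(\mathbf n)=\phi(w)\prod_{w'>w}\beta(w,w')^{n_{w'}}\prod_{w'<w}\beta(w',w)^{-n_{w'}}, \tag{2}$$

where $\phi(w)$ is the product of the eigenvalues of the letters of $w$.

**Proposition 4.2.** — *If $R'$ is triangular and $\phi$ is diagonal, then*

$$\sum_j\dim HH_j(V',R',\phi)_m\,z^j\ \preceq\sum_{\sum n_w|w|=m}\ \prod_w\Big(\sum_j\dim HH_j\big(\Gamma_{\beta(w,w)},\tau_w(\mathbf n)\big)_{n_w}z^j\Big).$$

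*Proof.* For words $u$ and $v$, let $u\circ v$ be the word with $n_w(u\circ v)=n_w(u)+n_w(v)$ for all $w$. We claim that

$$u*v=\kappa(u,v)\,(u\circ v)+\text{smaller words}, \tag{3}$$

where

$$\kappa(u,v)=\prod_{w<w'}\beta(w,w')^{n_w(u)n_{w'}(v)}\prod_w\binom{n_w(u)+n_w(v)}{n_w(u)}_{\!\beta(w,w)}.$$

Ordinary shuffle products have non-negative coefficients. So Radford's theorem, applied to $u$, $v$ and $u\circ v$, shows that every shuffle of $u$ and $v$ is at most $u\circ v$. It also shows that at most $\prod_w\binom{n_w(u)+n_w(v)}{n_w(u)}$ shuffles are equal to $u\circ v$.

The shuffles that sort whole Lyndon factors into non-increasing order already provide that many. In one of these, each factor $w'$ of $v$ that passes a factor $w$ of $u$ contributes $\beta(w,w')$. This proves (3) for the diagonal braiding $a\otimes b\mapsto\beta(a,b)\,b\otimes a$.

For a triangular braiding, a letter moving to the left either stays the same or decreases. If $u=au'$ and $v=bv'$, it follows that

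$$u*v=a\,(u'*v)+\beta(u,b)\,b\,(u*v')+(\text{words whose first letter is smaller than }b).$$

The last words are smaller than the shuffle $buv'$, hence smaller than $u\circ v$. The first two terms give the recursion of the diagonal braiding. So (3) follows by induction on the length.

The operation $\circ$ is commutative and associative. Since $u\circ v$ is the largest shuffle of $u$ and $v$, it is strictly increasing in each argument among words of a given length. We may therefore filter the Hochschild complex in degree $m$ by attaching the word $u_0\circ\cdots\circ u_j$ to $u_0\otimes\cdots\otimes u_j$.

By (3), the associated graded complex is the Hochschild complex of the algebra with product $\kappa(u,v)\,u\circ v$. This algebra is the skew tensor product of the algebras $\Gamma_{\beta(w,w)}$, taken in decreasing order of $w$.

It remains to compute the homology of a skew tensor product; compare [BO]. Let $A\otimes B$ be multigraded, with

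$$(a\otimes b)(a'\otimes b')=\beta(b,a')\,aa'\otimes bb'$$

for a bicharacter $\beta$ of the gradings. Fix the total multidegrees $\gamma_A$ and $\gamma_B$, and consider the isomorphism

$$\bigotimes_{i=0}^j(a_i\otimes b_i)\longmapsto\prod_{i<i'}\beta(b_i,a_{i'})\cdot\Big(\bigotimes_ia_i\Big)\otimes\Big(\bigotimes_ib_i\Big).$$

It carries $\partial_i$ to $\partial_i\otimes\partial_i$ for $i<j$. It carries $\partial_j$ to $\partial_j\otimes\partial_j$ multiplied by

$$\prod_{i<j}\frac{\beta(b_j,a_i)}{\beta(b_i,a_j)}=\frac{\beta(b_j,\gamma_A)}{\beta(\gamma_B,a_j)}.$$

By the Eilenberg–Zilber theorem, the homology in this multidegree is

$$HH\big(A,\phi\,\beta(\gamma_B,\cdot)^{-1}\big)_{\gamma_A}\otimes HH\big(B,\phi\,\beta(\cdot,\gamma_A)\big)_{\gamma_B}.$$

Iterating over the finitely many words with $n_w>0$ produces the twists (2). $\square$

## 5. The main theorem

We keep the notation $t$ and $o$ of 4.1, and define two numbers $e$ and $\theta$ attached to $P$:

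$$
(e,\theta)=\begin{cases}
\Big(\mathrm{lcm}(2,o/2),\ \dfrac1{\ell e}\Big)&\text{if $\psi$ is admissible at $P$},\\[8pt]
\Big(\text{the odd part of }o,\ \dfrac1{2e}\Big)&\text{otherwise.}
\end{cases}
$$

In the admissible case $e$ is even, so $\theta\le1/(2\ell)$. We also put

$$E(z,T)=\frac1{1-T}\prod_{i\ge0}\frac{1+zT^{\ell^i}}{1-z^2T^{\ell^{i+1}}},\qquad L(w)=\mathrm{lcm}(2,|w|).$$

### 5.1. The resonance conditions

Let

$$\mathcal P(z,T)=\sum_{m,j}\dim HH_j(V',R',\phi_m)_m\,z^jT^m,$$

with $(V',R',\phi_m)$ as in Proposition 4.1. Products over $w$ will run over Lyndon words in its $d$ letters.

**Proposition 5.1.** — *If $\psi$ is admissible at $P$, then*

$$\mathcal P(z,T)\preceq\prod_{e\,\mid\,L(w)}E\big(z,T^{L(w)}\big). \tag{4}$$

*Otherwise,*

$$\mathcal P(z,T)\preceq\prod_{e\,\mid\,|w|}\Big(1+\frac{(1+z)T^{|w|}}{1-zT^{|w|}}\Big)E\big(z,T^{|w|}\big)\,E\big(z,T^{2|w|}\big). \tag{5}$$

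*Proof.* Fix a family $\mathbf n$ that contributes non-trivially in Proposition 4.2, and a word $w$ with $n_w>0$. Write $h=|w|$ and $u=u(w)$, the parity of a word being the sum of the parities of its letters. Then $\beta(w,w)=(-1)^{uh}$. By Lemma A.1,

$$\tau_w^{\,2}=1,\qquad\tau_w^{\,n_w}=1,\qquad\tau_w=1\ \text{ if $uh$ is even}. \tag{6}$$

Put

$$a=\sum_{w'<w}n_{w'}|w'|,\qquad b=\sum_{w'<w}n_{w'}u(w').$$

The words larger than $w$ have total length $m-a-n_wh$. So (2) reads

$$\tau_w=t^h(-1)^{(\rho+1)h+(m+\rho)u}\cdot(-1)^{u(m-a-n_wh)}\cdot(-1)^{bh},$$

that is,

$$\tau_w=t^h\,(-1)^{u(a+n_wh+\rho)+h(b+\rho+1)}. \tag{7}$$

Together with (6) this gives

$$o\mid 2h. \tag{8}$$

In particular the odd part of $o$ divides $h$. Each series in Lemma A.1, evaluated at $T^h$, is dominated by the factor of $w$ in (5). This proves (5).

Suppose that $4\mid o$. By (8), $h$ is a multiple of the even number $e=o/2$. Hence $\beta(w,w)=1$, and $w$ contributes terms of $E(z,T^h)$. As $L(w)=h$, we obtain (4).

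There remains the case $\rho=1$ and $o\equiv2\pmod 4$, in which $e=o$. Define

$$Q(a,b)=t^a(-1)^{(a+1)b}.$$

It follows from (7) that

$$\tau_w^{\,n_w}=\frac{Q(a+n_wh,\ b+n_wu)}{Q(a,b)}.$$

The left side is $1$ by (6), and $Q(0,0)=1$. Running through the words that occur, in increasing order, we find that $Q=1$ at every partial sum $(a,b)$.

Now $o/2$ is odd and $t^{o/2}=-1$. Raising $Q(a,b)=1$ to the power $o/2$ shows that $a+(a+1)b$ is even. This forces both $a$ and $b$ to be even. Applying this before and after $w$, we see that $a$, $b$, $n_wh$ and $n_wu$ are all even. So (7) becomes $\tau_w=t^h(-1)^u$. Since $\tau_w=\pm1$, we get

$$\tau_w=\tau_w^{\,o/2}=(-1)^{h+u}.$$

There are three possibilities.

- If $h+u$ is odd, then $uh$ is even and $\tau_w=-1$. This contradicts (6).
- If $h$ and $u$ are both even, then $w$ contributes terms of $E(z,T^h)$.
- If $h$ and $u$ are both odd, then $\beta(w,w)=-1$, $\tau_w=1$, and $n_w$ is even. Only the even part of the series in Lemma A.1(ii) can occur, so $w$ contributes terms of $E(z,T^{2h})$.

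In the last two cases the series is $E(z,T^{L(w)})$, and $e\mid L(w)$ by (8). This proves (4). $\square$

### 5.2. The estimate

**Theorem 5.2.** — *Let $P$ be any prime dividing $M$, and let $e$ and $\theta$ be as above.*

*(i) For every $q$ and every real $B>\max(d,q^\theta)$,*

$$|S_n|\le C\,\Big(\frac d{1-d/B}\Big)^{\deg M}B^n\,q^{n/2}.$$

*(ii) If $q^\theta>d$, then*

$$|S_n|\le C\,\Big(\frac d{1-dq^{-\theta}}\Big)^{\deg M}n^{d^e}\,q^{n(\frac12+\theta)}.$$

*The constant $C$ depends only on $q$, $H$, $e$, and in (i) on $B$. If $\psi$ is admissible at $P$, both bounds also hold with $(e,\theta)$ replaced by $(2,1/(2\ell))$.*

*Proof.* Let $\Phi(T)=\sum_m\Phi_mT^m$ be the right side of (4) or (5), as appropriate, evaluated at $z=\sqrt q$. Propositions 3.1, 3.3, 4.1 and 5.1 show that $q^{-n/2}|S_n|$ is at most the coefficient of $T^n$ in

$$|H|\,\Big(\frac d{1-dT}\Big)^{s-1}\Phi(T). \tag{9}$$

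There are at most $d^h$ Lyndon words of length $h$. On a disc $|T|\le T_0<1$, the factor of a sufficiently long word $w$ is holomorphic and equals $1+O_{q,T_0}(T_0^{|w|})$. Hence $\Phi$ is meromorphic for $|T|<1/d$, and its poles come from the individual factors.

In (4) the poles satisfy $qT^{L(w)\ell^{i+1}}=1$, with $L(w)\ge e$. In (5) they satisfy $\sqrt q\,T^{|w|}=1$, with $|w|\ge e$, or else have modulus at least $q^{-1/(\ell e)}>q^{-\theta}$. In both cases no pole has modulus less than $q^{-\theta}$.

So $\Phi$ converges at $T=1/B$. The series (9) has non-negative coefficients, and evaluating it at $1/B$ proves (i).

Suppose now that $q^\theta>d$. Then $\Phi$ is meromorphic on a disc of radius greater than $q^{-\theta}$. A factor has a pole on the circle $|T|=q^{-\theta}$ only if $|w|$ divides $e$, and its poles there are simple. There are at most $d^e$ such words. Consequently

$$\Phi_m\ll(m+1)^{d^e}q^{\theta m}.$$

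Inserting this in (9) proves (ii).

Finally, in the admissible case the product (4) only increases if it is extended to all Lyndon words. This amounts to taking $e=2$, and the same argument applies. $\square$

The theorem of the introduction is part (ii) with $e=2$.

*Remark.* The same bounds hold when $N_H$ counts only surjections. This follows by Möbius inversion over the $\sigma$-stable subgroups $H'$ of $H$, since $[H':H'^\sigma]\le d$.

*Remark.* The obstruction for the trivial character is visible in (7). Take $t=1$ and a single word $w$ with $h$ and $u$ odd. Then $\tau_w=-(-1)^{n_w}$, and Lemma A.1 gives classes in degree $j=n_w$. Some of these, with $h=1$, account for the main term. To reach Hough's exponent by this method, one would have to show that the other classes of this kind with $h<\ell/2$ cancel in the spectral sequences of Section 4. We have not been able to do so.

## 6. An application

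We first record which characters can carry a term of the size predicted by Hough.

**Corollary 6.1.** — *Let $q>d^\ell$, and fix $D$, $M$ and $\psi$. Then $S_n=O(X^{1/2+1/\ell-\delta})$ for some $\delta>0$, unless the following holds at every prime $P\mid M$. The order of $\psi_P$ is $\mu\ell^i$ or $2\mu\ell^i$, with $\mu$ odd and $\mu<\ell/2$, and it is odd if $P\mid D$.*

*Proof.* If the condition fails at $P$, then either $\psi$ is admissible at $P$, or the odd part of $o$ exceeds $\ell/2$. In both cases $\theta<1/\ell$. Apply Theorem 5.2(i) with $\max(d,q^\theta)<B<q^{1/\ell}$. $\square$

For $\ell=3$ and $\ell=5$, the exceptional characters are among those whose square has $\ell$-power order. This agrees with the role of sextic characters in [TT], and it holds for every $3$-group and every $5$-group.

We turn to arithmetic progressions. Fix a prime $P$, and let $a$ be a unit modulo $P$. Put

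$$A_n(a)=\sum_{f\equiv a\ (P)}N_H(f),\qquad A'_n(a)=\sum_{f\equiv a\ (P)}N_H(Pf).$$

Both sums are over monic square-free $f$ of degree $n$. In the first, $n$ is odd. In the second, $n+\deg P$ is odd, and the discriminants $Pf$ run through the class of $aP$ modulo $P^2$.

**Corollary 6.2.** — *Let $q>d^{2\ell}$, and let $v$ be a unit modulo $P$ whose order is a power of $2$. Then*

$$A_n(v^2a)-A_n(a)\qquad\text{and}\qquad A'_n(va)-A'_n(a)$$

*are both $O\big(n^{d^2}X^{1/2+1/(2\ell)}\big)$, the implied constant depending on $q$, $H$ and $\deg P$.*

*Proof.* Expand the congruence conditions in characters $\psi$ modulo $P$, and take $M=P$.

In the first difference $D=1$, and only characters with $\psi(v^2)\ne1$ contribute. Their order is divisible by $4$. In the second difference $D=P$, and only characters with $\psi(v)\ne1$ contribute. Their order is even.

All these characters are admissible at $P$, so Theorem 5.2(ii) applies with $e=2$. $\square$

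In particular, the classes $aP$ and $-aP$ modulo $P^2$ receive the same amount of $\ell$-torsion, up to an error below Hough's secondary term. The same is true of the classes $a$ and $-a$ modulo $P$ whenever $q^{\deg P}\equiv1\pmod4$.

## Appendix A

Here $k$ is a field of odd characteristic $\ell$, and $E(z,T)$ is the series of Section 5. Put

$$P_{v,\tau}(z,T)=\sum_{j,n}\dim HH_j(\Gamma_v,\tau)_n\,z^jT^n.$$

**Lemma A.1.** — *We have:*

*(i) $P_{1,1}=E(z,T)$;*

*(ii) $P_{-1,1}=\Big(1+\dfrac{(1+z)T}{1-z^2T^2}\Big)E(z,T^2)$;*

*(iii) $P_{-1,-1}=\Big(1+\dfrac{(z+z^2)T^2}{1-z^2T^2}\Big)E(z,T^2)$.*

*For all other pairs $(v,\tau)$ with $v=\pm1$, we have $P_{v,\tau}=1$. In particular, if the homology is non-zero in some degree $n>0$, then $\tau^2=\tau^n=1$, and $\tau=1$ when $v=1$.*

*Proof.* Let $A=k[y]/(y^N)$, twisted by $y\mapsto\tau y$. As a bimodule, $A$ has the usual periodic free resolution, whose maps are alternately $y\otimes1-1\otimes y$ and $\sum_iy^i\otimes y^{N-1-i}$. So its twisted Hochschild homology is computed by

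$$A\xleftarrow{\ (1-\tau)y\ }A\xleftarrow{\ (1+\tau+\cdots+\tau^{N-1})y^{N-1}\ }A\xleftarrow{\ (1-\tau)y\ }\cdots.$$

The generators in homological degrees $2i$ and $2i+1$ have degrees $iN$ and $iN+1$. If $\tau^N\ne1$, both scalars are non-zero and the Poincaré series is $1$.

Take $N=\ell$. Then $\tau^\ell=1$ forces $\tau=1$, and both maps vanish. The series is

$$\frac{1-T^\ell}{1-T}\cdot\frac{1+zT}{1-z^2T^\ell}.$$

Take $N=2$. If $\tau=1$, the maps are $0$ and $2y$. Apart from the class of $1$, there is then one class of degree $2i+1$ in each of the homological degrees $2i$ and $2i+1$, for $i\ge0$. If $\tau=-1$, the maps are $2y$ and $0$. Apart from the class of $1$, there is one class of degree $2i$ in each of the homological degrees $2i-1$ and $2i$, for $i\ge1$. These give the first factors in (ii) and (iii).

By Lucas' theorem and its analogue for Gaussian binomials at $-1$,

$$\Gamma_1\cong\bigotimes_{i\ge0}k[y_i]/(y_i^\ell),\quad \deg y_i=\ell^i,\qquad\qquad\Gamma_{-1}\cong k[y]/(y^2)\otimes\Gamma_1,$$

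where the degrees in the last factor are doubled. A generator of degree $r$ is twisted by $\tau^r$, and $\tau^{\ell^i}=1$ only if $\tau=1$. The lemma now follows from the Künneth formula. $\square$
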